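\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\begin{document}
\title{Ramsey numbers of Berge-hypergraphs and vertex covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $BG$ denote the family of Berge-copies of a graph $G$, and let $\tau(G)$ be the vertex cover number of $G$. Salia, Tompkins, Wang and Zamora proved that $R^3(BK_s,BK_t)=s+t-3$ for $s\ge4$ and $t\ge5$. We show that $R^3(BG,BH)=\tau(G)+\tau(H)-1$ holds far beyond cliques. In particular, $R^3(BG,BG)=2\tau(G)-1$ for every $n$-vertex graph $G\neq K_4$ with independence number less than $n/3$, and the bound $n/3$ is best possible. We also find the largest value of $R^3(BG,BG)$ among graphs of given order and vertex cover number, always to within $1$ and in most cases exactly. It is piecewise linear with five pieces. For $c\ge3$ colors and uniformity $2c-1$, we determine the Ramsey number of $BG$ exactly for every sufficiently large graph $G$, and we prove the analogous result when $G$ is a uniform hypergraph.
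\end{abstract}

\section{Introduction}
For a graph or hypergraph $G$, we write $v(G)$ for its number of vertices, $\tau(G)$ for the least size of a \emph{vertex cover} (a set meeting every edge), and $\alpha(G)=v(G)-\tau(G)$ for its independence number. The \emph{complete split graph} $S_{n,\tau}$, where $\tau<n$, consists of all pairs of an $n$-set which meet a fixed $\tau$-subset. Pairs and triples are written as $xy$ and $xyz$. The graphs and hypergraphs whose Ramsey numbers we consider are nonempty and have no isolated vertices.

We study Ramsey problems for the following notion, which is due to Gerbner and Palmer~\cite{GP} in the case of graphs.

\begin{definition}
Let $G$ be an $a$-uniform hypergraph and let $r\ge a$. A \emph{Berge-copy} of $G$ is an $r$-uniform hypergraph obtained from a copy of $G$ by enlarging its edges to distinct $r$-sets. The family of these hypergraphs is denoted by $BG$. The Ramsey number $R^r_c(BG_1,\dots,BG_c)$ is the least $N$ such that every coloring of the $r$-subsets of an $N$-set with colors $1,\dots,c$ has a Berge-copy of $G_i$ in color $i$, for some $i$. We drop the subscript when $c=2$.
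\end{definition}

Our starting point is the main result of Salia, Tompkins, Wang and Zamora.

\begin{theorem}[\cite{STWZ}]\label{th:STWZ}
If $s,t\ge4$ and $\max\{s,t\}\ge5$, then $R^3(BK_s,BK_t)=s+t-3$.
\end{theorem}

Gerbner, Methuku, Omidi and Vizer~\cite{GMOV} determined the Ramsey number for all large graphs when $r\ge2c$. Theorem~\ref{th:STWZ} belongs to the next case, $r=2c-1$, where much less is known about general graphs. For $r=3$ and $c=2$ there are exact results for cycles~\cite{GLSS}, for trees~\cite{GMOV}, and for a clique versus a cycle~\cite{MS}. It was suggested in~\cite{GMOV} that the vertex cover number may be an important parameter here, and it was shown there that
\[
2\tau-1\le R^3(BG,BG)\le n-\tau+2R^2(K_\tau,K_\tau)
\]
when $v(G)=n$ and $\tau(G)=\tau\ge3$. Observe that $s+t-3=\tau(K_s)+\tau(K_t)-1$. Our first theorem extends Theorem~\ref{th:STWZ} accordingly.

\begin{theorem}\label{th:dense}
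Let $G$ and $H$ be graphs, not both $K_4$, with $\min\{\tau(G),\tau(H)\}>2\max\{\alpha(G),\alpha(H)\}$. Then
\[
R^3(BG,BH)=\tau(G)+\tau(H)-1.
\]
In particular, $R^3(BG,BG)=2\tau(G)-1$ for every graph $G\ne K_4$ with $\alpha(G)<v(G)/3$.
\end{theorem}

The condition on the independence number can be traded for a mild sparseness condition.

\begin{definition}
Let $\mu(G)$ be the largest number of disjoint non-edges of $G$ between $I$ and $V(G)\setminus I$, over all maximum independent sets $I$. We call $G$ \emph{matchable} if $\mu(G)=\min\{\alpha(G),\tau(G)\}$.
\end{definition}

\begin{theorem}\label{th:sparse}
If $G$ and $H$ are matchable and $n=\max\{v(G),v(H)\}$, then
\[
\max\{n,\ \tau(G)+\tau(H)-1\}\le R^3(BG,BH)\le\max\{n+2,\ \tau(G)+\tau(H)-1\}.
\]
A graph is matchable if it has no complete bipartite subgraph on more than half of its vertices. In particular, every graph $G$ of maximum degree at most $v(G)/4$ is matchable.
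\end{theorem}

These results might suggest that $R^3(BG,BG)$ is always close to $\max\{v(G),2\tau(G)-1\}$. This is false, and we determine how far from true it is. Put
\[
f(n,\tau)=\max\left\{2\tau-1,\ \floor{\frac{\min\{n+3\tau-1,\ 2n+\tau\}}{2}},\ \floor{\frac{6n+4\tau+1}{7}}\right\}.
\]

\begin{theorem}\label{th:all}
Every graph $G$ with $v(G)=n$ and $\tau(G)=\tau$ satisfies
\[
R^3(BG,BG)\le\max\{n+2,\ f(n,\tau)\}.
\]
For all $2\le\tau<n$, the graph $S_{n,\tau}$ attains this bound to within $1$. It attains it exactly if $\tau\ge(n+13)/4$ and $n\neq2\tau-2$.
\end{theorem}

Thus, up to an additive constant, the largest possible value of $R^3(BG,BG)$ is
\[
\begin{cases}
n&\text{if }\tau\le n/4,\\
(6n+4\tau)/7&\text{if }n/4\le\tau\le5n/13,\\
(n+3\tau)/2&\text{if }5n/13\le\tau\le n/2,\\
n+\tau/2&\text{if }n/2\le\tau\le2n/3,\\
2\tau&\text{if }\tau\ge2n/3.
\end{cases}
\]

\begin{remark}
For $m\ge5$, Theorem~\ref{th:all} gives $R^3(BS_{3m,2m},BS_{3m,2m})=4m$. Hence the strict inequality in Theorem~\ref{th:dense} cannot be relaxed. Disjoint unions of at least two stars, or of at least two cliques, are matchable. Comparing Theorems~\ref{th:sparse} and~\ref{th:all}, we see that $R^3(BG,BG)$ is not determined by $n$ and $\tau$ when $\tau/n$ is a constant strictly between $1/4$ and $2/3$ and $n$ is large. In that range we find its extreme values, up to the stated errors, but not its value for each individual graph.
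\end{remark}

With more colors, the order and the vertex cover number do determine the answer. This holds for Berge-copies of hypergraphs as well.

\begin{theorem}\label{th:multi}
For all $c\ge3$ and $a\ge2$ there is a constant $D$ with the following property. Let $G_1,\dots,G_c$ be $a$-uniform hypergraphs, and put
\begin{equation}\label{eq:N}
N=\max\left\{v(G_1),\dots,v(G_c),\ \ceil{\frac{\tau(G_1)+\dots+\tau(G_c)}{c-1}}-1\right\}.
\end{equation}
If $\tau(G_i)\le N-D$ for every $i$, then $R_c^{ca-1}(BG_1,\dots,BG_c)=N$.
\end{theorem}

If every $G_i$ equals $G$, then $N-\tau(G)\ge v(G)/c-1$, so we obtain the following.

\begin{corollary}
For $c\ge3$ and every graph $G$ of sufficiently large order,
\[
R_c^{2c-1}(BG,\dots,BG)=\max\left\{v(G),\ \ceil{\frac{c\,\tau(G)}{c-1}}-1\right\}.
\]
In particular, $R_c^{2c-1}(BK_t,\dots,BK_t)=t-1+\floor{\frac{t-2}{c-1}}$ for large $t$.
\end{corollary}

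For cliques, this value was known up to an additive constant depending on $c$, by the lower bound in~\cite{GMOV} and the upper bound of Gerbner~\cite{Gerbner}.

\medskip
\noindent\textbf{Organization} Section~\ref{sc:two} deals with two colors. There we give the constructions, prove a structural result about arbitrary colorings, and deduce Theorems~\ref{th:dense}, \ref{th:sparse} and~\ref{th:all}. Theorem~\ref{th:multi} is proved in Section~\ref{sc:multi}.

\section{Ramsey numbers of 3-uniform Berge-hypergraphs}\label{sc:two}

The two colors are $1$ and $2$, and $\bi$ denotes the color other than $i$. Suppose that the triples of a set $V$ are colored, and let $F$ be a graph with $V(F)\subseteq V$. A \emph{representation} of $F$ in color $i$ is an injection assigning to each edge of $F$ a triple of color $i$ which contains it.

\subsection{Lower bounds}

The first construction is the one used for cliques in~\cite{GMOV,STWZ}. We state it in the generality needed in Section~\ref{sc:multi}.

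\begin{proposition}\label{pr:lower}
Let $c,a\ge2$, let $G_1,\dots,G_c$ be $a$-uniform, and define $N$ by~\eqref{eq:N}. Then $R_c^{ca-1}(BG_1,\dots,BG_c)\ge N$. In particular, $R^3(BG,BH)\ge\max\{v(G),v(H),\tau(G)+\tau(H)-1\}$ for all graphs $G,H$.
\end{proposition}

\begin{proof}
Let $|V|=N-1$. If $N=v(G_i)$ for some $i$, use only color $i$. Otherwise $(c-1)N<\sum_i\tau(G_i)$, so $V$ has disjoint subsets $V_1,\dots,V_c$ with $|V_i|=N-\tau(G_i)$. Every $(ca-1)$-set has fewer than $a$ vertices in some $V_i$; give it such a color $i$. Then every $a$-set contained in a hyperedge of color $i$ meets $V\setminus V_i$, which has only $\tau(G_i)-1$ elements.
\end{proof}

For split graphs we need a different coloring. Given nonnegative integers $q_1,q_2,k_1,k_2$, let
\[
V=Q_1\sqcup M_1\sqcup Q_2\sqcup M_2,
\]
where $|Q_i|=q_i$ and $M_i$ is the vertex set of a matching with $k_i$ edges. A triple containing a matching edge of $M_i$ receives color $i$. Any other triple receives the color $i$ for which it has at least two vertices in $Q_i\cup M_\bi$.

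\begin{lemma}\label{lm:template}
Suppose that this coloring has a $BS_{n,\tau}$ in color $i$, and let $d=|V|-n\ge1$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $q_\bi\neq1$, then $\tau\le q_i+2k_i+d$.
\item If $q_\bi>d$ and $k_i\ge1$, then $\tau\le q_i+k_i+\min\{k_\bi,d\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the vertex set of the represented split graph, and let $C\subseteq W$ consist of $\tau$ vertices adjacent to all others. Call $Q_\bi$ and the matching edges of $M_\bi$ \emph{blocks}. No triple of color $i$ contains two vertices of one block. So a block meeting $C$ has exactly one vertex in $W$. If $q_\bi\ne1$, each such block also has a vertex outside $W$. Therefore $|C\cap(Q_\bi\cup M_\bi)|\le d$, which gives (1).

For (2), let $x\in Q_\bi$ and let $uv$ be a matching edge of $M_i$. The only triple of color $i$ containing $xu$ or $xv$ is $xuv$, so these pairs cannot both be edges of the split graph. Since $q_\bi>d$, the set $W$ meets $Q_\bi$, and hence $|C\cap M_i|\le k_i$. If $C$ met $Q_\bi$, then $W$ would omit $q_\bi-1\ge d$ vertices of $Q_\bi$ and at least one vertex of $M_i$, which is impossible. Finally, $|C\cap M_\bi|\le\min\{k_\bi,d\}$.
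\end{proof}

For $N=n+d$, the inequality $N<f(n,\tau)$ holds if and only if one of the following does:
\begin{enumerate}[label=(\Roman*)]
\item $N\le2\tau-2$;
\item $N\le3\tau-3-d$ and $2d\le\tau-2$;
\item $N\le4\tau-6-6d$.
\end{enumerate}

\begin{proposition}\label{pr:split}
Let $2\le\tau<n$. Then $R^3(BS_{n,\tau},BS_{n,\tau})\ge\max\{n+1,f(n,\tau)-1\}$. If $n\ne2\tau-2$, then $R^3(BS_{n,\tau},BS_{n,\tau})\ge f(n,\tau)$.
\end{proposition}

\begin{proof}
On $n$ vertices, give color $1$ exactly to the triples containing a fixed vertex $x$. Color $2$ does not cover $x$. In color $1$, every other vertex lies in only $n-2$ triples, while $S_{n,\tau}$ has two vertices of degree $n-1$. This gives the bound $n+1$.

Now let $N=n+d<f(n,\tau)$ with $d\ge1$. We look for a coloring on $N$ vertices with no monochromatic $BS_{n,\tau}$. Proposition~\ref{pr:lower} covers (I), so assume $N\ge2\tau-1$.

Suppose that (II) holds. For an integer $q_2$ with $d+1\le q_2\le\tau-1-d$, put
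\[
k_2=0,\qquad q_1=2\tau-2-N+q_2,\qquad k_1=N-q_2-\tau+1\ge1.
\]
Then $q_1+2k_1+q_2=N$ and $q_1+k_1=\tau-1$. Provided that $q_1\ge0$ and $q_1\ne1$, part (2) of Lemma~\ref{lm:template} excludes color $1$ and part (1) excludes color $2$. The choice $q_2=\tau-1-d$ gives $q_1=3\tau-3-d-N\ge0$. If this equals $1$, we take $q_2=\tau-2-d$ instead, which is allowed unless $\tau=2d+2$. So we fail only if $\tau=2d+2$ and $n=3\tau-4-2d=2\tau-2$.

Suppose that (III) holds. Together with $N\ge2\tau-1$, it gives $N\ge6d+4$. Thus $v_1=\floor{N/2}$ and $v_2=\ceil{N/2}$ lie between $d+3$ and $2\tau-3-3d$. Write $v_i=q_i+2k_i$ with $q_i\in\{d+1,d+2\}$. Then $k_i\ge1$, and the integer $q_i+k_i=(v_i+q_i)/2$ is at most $\tau-1-d$. Part (2) of Lemma~\ref{lm:template} excludes both colors.

We have found a coloring for every $N$ with $n\le N<f(n,\tau)$, with at most one exception, and with none if $n\neq2\tau-2$.
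\end{proof}

\subsection{The structure of an arbitrary coloring}

All of our upper bounds for two colors come from the next proposition. It says that the construction above is essentially the worst case.

\begin{proposition}\label{pr:structure}
Suppose that the triples of an $N$-set $V$ are $2$-colored and that no copy of $K_{N-2}$ has a representation in either color. Then there are nonnegative integers $q_1,q_2,k_1,k_2$ with
\[
N=q_1+2k_1+q_2+2k_2
\]
such that the following holds. If $G$ is a graph with $d=N-v(G)\ge2$, then there is a $BG$ in color $i$ whenever
\begin{enumerate}[label=\rm(\alph*)]
\item $\tau(G)\le q_i+k_i+\min\{k_\bi,\ d+\mu(G)\}$, or
\item $\tau(G)\le q_i+2k_i$ and $q_\bi\le d$.
\end{enumerate}
\end{proposition}

The rest of this subsection is devoted to the proof. As in~\cite{STWZ,GMOV}, we use the link of a vertex to attach that vertex to a Berge-copy. We first remove vertices which can be attached in both colors, and then analyze what is left.

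For $y\in X\subseteq V$, the \emph{link} $L(y,X)$ is the complete graph on $X\setminus\{y\}$ in which $uv$ has the color of $yuv$. A link is \emph{mixed} if it has at least one vertex and is connected in each of the two colors. A graph or its complement is connected, so a nonempty link which is not mixed is disconnected in exactly one color.

Start with $U=V$ and with no vertex marked. Apply the following operations as long as possible.
\begin{enumerate}[label=(P\arabic*)]
\item If $y\in U$ is unmarked and $L(y,U)$ is mixed, delete $y$ from $U$.
\item If $x,y\in U$ are distinct and unmarked, $L(y,U\setminus\{x\})$ is mixed, and all triples of $U$ containing $xy$ have the same color $i$, then delete $y$ and mark $x$. We write $x^*=y$ and call $xx^*$ a \emph{couple of color $i$}.
\end{enumerate}
Couples are pairwise disjoint, and marked vertices are never deleted. For a deleted vertex $y$, let $L_y$ be the mixed link used to delete it. Its vertices are all those still present after the deletion, except for $x$ when $y=x^*$.

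From now on $U$ denotes the final set, which is nonempty. Let $U_i$ consist of the marked vertices in couples of color $i$ and the unmarked $y\in U$ for which $L(y,U)$ is disconnected in color $\bi$. If $U$ is a single unmarked vertex, we put it in $U_1$. Since (P1) does not apply, $U=U_1\sqcup U_2$. Let
\[
U_i^+=U_i\cup\{x^*:x\in U_i\text{ is marked}\}.
\]

Fix a color $i$; all representations below are in this color. We write $F[U]$ for the subgraph of $F$ induced by $V(F)\cap U$. A representation of a graph $F$ with $V(F)\subseteq U$ is \emph{tame} if each of its triples lies in $U$ or has the form $xx^*v$ with $v\in V(F)$.

\begin{claim}\label{cl:extend}
Let $F$ be a graph with $V(F)\subseteq V$, no edge of which is a couple of color $\bi$. Suppose that for each deleted $y\in V(F)$, the link $L_y$ has a vertex $z_y\in U\setminus V(F)$. If $F[U]$ has a tame representation, then $F$ has a representation.
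\end{claim}

Note that the vertices $z_y$ exist whenever $F$ omits two vertices of $U$.

\begin{proof}
For each deleted $y\in V(F)$, take a spanning tree of $L_y$ in color $i$, rooted at $z_y$. Let $yv$ be an edge of $F$ not in $F[U]$, where $y$ is the end deleted first. If $y=v^*$, assign $yvz_y$ to it. Otherwise $v$ is a non-root vertex of the tree, and we assign $yvu$, where $u$ is the parent of $v$. These triples have color $i$.

In each of these triples, $y$ is the vertex deleted first, so different $y$ give different triples. For fixed $y$, the triples of the second kind come from distinct edges of the tree. When $y=x^*$ they avoid $x$, so they differ from $yxz_y$ and from the triples used for $F[U]$. Finally, $yxz_y$ is not used for $F[U]$, since $z_y\notin V(F)$.
\end{proof}

Next we build tame representations. Let $z\in U$ and let $F$ be a graph with $V(F)\subseteq U\setminus\{z\}$. Call an edge $yv$ of $F$ \emph{hard} if $yvz$ has color $\bi$. A vertex $p\notin\{y,z\}$ is a \emph{$z$-pointer} of $y\in V(F)$ if
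\begin{itemize}
\item $p\in U$ or $p=y^*$,
\item $ypz$ has color $i$, and
\item $ypv$ has color $i$ for every hard edge $yv$.
\end{itemize}

\begin{claim}\label{cl:pointer}
Let $A$ be a vertex cover of $F$, and suppose that each $y\in A$ is given a $z$-pointer $p(y)$. Call $y\in A$ \emph{paired} if $p(y)\in A$ and $p(p(y))=y$. If $A=V(F)$, or if no vertex is paired, then $F$ has a tame representation in which each edge is enlarged by $z$ or by one of the given pointers.
\end{claim}

\begin{proof}
Enlarge every edge which is not hard by $z$. For each hard edge we choose one end as its \emph{owner}. If the edge has an unpaired end in $A$, we choose such an end. Otherwise both ends are paired. The paired vertices split into disjoint pairs $\{y,p(y)\}$, none of which is a hard edge. For any two such pairs, orient the $4$-cycle between them cyclically, and let the owner of an edge of this cycle be its tail. To a hard edge $yv$ with owner $y$, assign the triple $\{y,p(y),v\}$. It has color $i$ and avoids $z$.

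Suppose that two hard edges receive the same triple. The pair formed by a vertex and its pointer is never a hard edge. So both owners, with their pointers, form the third pair of the triple. The two edges are therefore $yv$ and $p(y)v$, owned by $y$ and $p(y)$, where $y$ is paired. But then $v$ is the head of two edges of a cyclically oriented $4$-cycle, a contradiction.
\end{proof}

Every $y\in U_i\setminus\{z\}$ has a $z$-pointer, whatever $F$ is. If $y$ is marked, then $y^*$ is one. If $y$ is unmarked, let $P_z(y)$ be the set of vertices of $L(y,U)$ outside the component of color $\bi$ containing $z$. This set is nonempty. If $yv$ is hard, then $v$ lies in that component, so every element of $P_z(y)$ is a $z$-pointer of $y$.

\begin{claim}\label{cl:three}
We have $|U_1^+|,|U_2^+|\ge3$.
\end{claim}

\begin{proof}
Suppose that $|U_\bi^+|\le2$. Choose $z\in U$, taking $z\in U_\bi$ if this set is nonempty. Let $X=U_\bi^+\cup\{z\}$, with $z^*$ added if $z$ is marked. Then $|X|\le2$. Let $F$ be the complete graph on $V\setminus X$. All vertices of $F[U]$ lie in $U_i$, so $F[U]$ has a tame representation by Claim~\ref{cl:pointer}. Claim~\ref{cl:extend}, with $z_y=z$, gives a representation of $F$, contrary to our assumption.
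\end{proof}

We now find the objects which play the role of the matching edges. An \emph{$i$-tree} is a tree $T$ on at least two unmarked vertices of $U_i$ such that, for every $y\in V(T)$, the set $U\setminus(\{y\}\cup N_T(y))$ is a component of $L(y,U)$ in color $\bi$. For any $z\in U_\bi$, and such a vertex exists by Claim~\ref{cl:three}, this condition says that $P_z(y)=N_T(y)$. Thus an $i$-tree is determined by any one of its vertices, and distinct $i$-trees are disjoint. Let $k_i$ be their number. Fix a partition $V=V_1\sqcup V_2$ with $U_1^+\subseteq V_1$ and $U_2^+\subseteq V_2$, and put $q_i=|V_i|-2k_i\ge0$.

The key point is that leaves of $\bi$-trees also have pointers in color $i$. Let $w$ be such a leaf, and write $w'$ for its neighbor in the tree. Since $U\setminus\{w,w'\}$ is a component of $L(w,U)$ in color $i$,
\begin{equation}\label{eq:leaf}
\text{every triple of $U$ containing $ww'$ has color $\bi$.}
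\end{equation}
In particular, $w$ is not a $w'$-pointer of any vertex. The link $L(w,U\setminus\{w'\})$ is connected in color $i$. As (P2) does not apply, it is disconnected in color $\bi$. For $z\in U\setminus\{w,w'\}$, let $P'_z(w)$ be the nonempty set of its vertices outside the component of color $\bi$ containing $z$. As before, every element of $P'_z(w)$ is a $z$-pointer of $w$, provided that $ww'\notin E(F)$.

\begin{proof}[Proof of Proposition~\ref{pr:structure}(b)]
Select two leaves in every $\bi$-tree. At most $q_\bi\le d$ vertices of $U_\bi$ are not selected, and $|U_\bi|\ge2$ by Claim~\ref{cl:three}. So there is a set $X\subseteq U_\bi$ with $2\le|X|\le d$ which contains all the unselected vertices. Let $F$ be the graph on $V\setminus X$ whose edges are all pairs meeting $V_i$. It contains a copy of $G$, since $\tau(G)\le|V_i|$. By Claim~\ref{cl:extend}, it suffices to represent $F[U]$ tamely.

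Take distinct $z,z'\in X$, and let $Y$ be the set of selected leaves $w\notin X$ with $w'=z$. Every vertex of $F[U]-Y$ has a $z$-pointer. Claim~\ref{cl:pointer} gives a tame representation of this graph, and its triples avoid $Y$ by~\eqref{eq:leaf}. The remaining edges of $F[U]$ form a graph on $Y\cup U_i$, in which every vertex has a $z'$-pointer. Claim~\ref{cl:pointer} represents these edges tamely, by triples which all meet $Y$. The two representations are disjoint, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:structure}(a)]
In every $1$-tree and every $2$-tree, call one leaf \emph{special}. Let $j=\max\{0,\tau(G)-q_i-k_i\}$, so that $j\le\min\{k_\bi,d+\mu(G)\}$. Let $C$ consist of $\tau(G)-j$ non-special vertices of $V_i$ and $j$ special leaves $w_1,\dots,w_j$ of $\bi$-trees.

The maps $x^*\mapsto x$ and $w\mapsto w'$ send the deleted vertices and the special vertices of $U_\bi^+$ injectively to non-special vertices of $U_\bi$. By Claim~\ref{cl:three}, there are therefore two distinct non-special vertices $z,z'\in U_\bi$. We choose them so that $z=w_1'$ if $j\ge1$ and $z'=w_2'$ if $j\ge2$. Take a $d$-set $X\subseteq V\setminus C$ containing $z$, $z'$ and $w'_\ell$ for all $\ell\le\min\{j,d\}$. At most $\mu(G)$ of the disjoint pairs $w_\ell w_\ell'$ avoid $X$. Hence there is a copy $F$ of $G$ on $V\setminus X$ for which $C$ is a vertex cover and no $w_\ell w'_\ell$ is an edge. Couples of color $\bi$ are disjoint from $C$, so by Claim~\ref{cl:extend} it again suffices to represent $F[U]$ tamely.

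Let $Y=\{w_1\}$ if $j\ge1$, and $Y=\emptyset$ otherwise. Then $A=(C\cap U)\setminus Y$ is a vertex cover of $F[U]-Y$. We will choose $z$-pointers on $A$ so that no vertex is paired.

Consider the digraph on $U$ with an arc from each unmarked $y\in U_i$ to each vertex of $P_z(y)$. Every vertex can reach a strong component with no outgoing arc. Such a component is either a single vertex of out-degree zero, or consists of at least two unmarked vertices of $U_i$. In the second case, if the component has a directed cycle of length at least three, we fix one such cycle. If it has none, then each of its arcs lies on a $2$-cycle and its underlying graph is a tree. This tree is an $i$-tree, so it has a special leaf.

Call a vertex a \emph{target} if it has out-degree zero, lies on a fixed cycle, or is the special leaf of an $i$-tree. For $y$ on a fixed cycle, let $p(y)$ be its successor on the cycle. For each $y$ which is not a target, let $p(y)$ be the next vertex on a shortest directed path to the set of targets. This defines $p(y)\in P_z(y)$ for all unmarked non-special $y\in U_i$, and no two of these vertices point to each other. For marked $y\in A$, put $p(y)=y^*$. For $2\le\ell\le j$, choose any $p(w_\ell)\in P'_z(w_\ell)$.

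Finally, whenever $y\in A$ and $p(y)=w_\ell$ with $\ell\ge2$, replace $p(y)$ by $w_\ell'$. This is again a $z$-pointer of $y$. Indeed, $w'_\ell$ is a vertex of the link defining $P_z(y)$ or $P'_z(y)$, and by~\eqref{eq:leaf} it lies in the same component of color $\bi$ as $w_\ell$. Now no vertex of $A$ points to any of $w_2,\dots,w_j$, and no vertex is paired.

By Claim~\ref{cl:pointer}, the graph $F[U]-Y$ has a tame representation, and its triples avoid $Y$ by~\eqref{eq:leaf}. If $j\ge1$, the remaining edges of $F[U]$ form a star centered at $w_1$, and $w_1$ has a $z'$-pointer. Claim~\ref{cl:pointer} represents this star tamely, by triples which all contain $w_1$. This completes the representation of $F[U]$.
\end{proof}

\subsection{Proof of Theorems~\ref{th:dense} and~\ref{th:sparse}}

Write $G_1=G$, $G_2=H$, $\tau_i=\tau(G_i)$ and $\alpha_i=\alpha(G_i)$. Both lower bounds are given by Proposition~\ref{pr:lower}.

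\begin{proof}[Proof of Theorem~\ref{th:dense}]
If $\min\{\tau_1,\tau_2\}=3$, then both graphs are cliques and Theorem~\ref{th:STWZ} applies. This is our only use of that theorem. Assume now that $\tau_1,\tau_2\ge4$, and put $N=\tau_1+\tau_2-1$. Then
\[
d_i:=N-v(G_i)=\tau_\bi-1-\alpha_i\ge\max\{2,\alpha_i\}.
\]
Suppose that a coloring on $N$ vertices has no $BG_i$ in color $i$ for either $i$. Since $d_1,d_2\ge2$, Proposition~\ref{pr:structure} applies. We have $q_i+2k_i\ge\tau_i$ for some $i$, say for $i=1$. As (b) fails for $G_1$, we get $q_2>d_1$, and so
\[
2k_2=N-(q_1+2k_1)-q_2<N-\tau_1-d_1=\alpha_1\le d_1.
\]
As (a) fails for $G_1$, it follows that $q_1+k_1+k_2\le\tau_1-1$, that is, $q_2+k_2+k_1\ge\tau_2$. We also have
\[
q_2+k_2+d_2\ge d_1+d_2+1=\tau_1+\tau_2-1-\alpha_1-\alpha_2\ge\tau_2.
\]
Thus (a) holds for $G_2$ in color $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
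Consider a coloring on $N=\max\{n+2,\tau_1+\tau_2-1\}$ vertices. If a $K_{N-2}$ is represented, we are done, so we may apply Proposition~\ref{pr:structure}. The two numbers $q_i+k_i+k_\bi$ add up to $N$, so $q_i+k_i+k_\bi\ge\tau_i$ for some $i$. Let $d=N-v(G_i)$. If $\mu(G_i)=\tau_i$, then (a) holds for $G_i$. If $\mu(G_i)=\alpha_i$, then
\[
k_\bi\le N-(q_i+k_i+k_\bi)\le N-\tau_i=d+\mu(G_i),
\]
and again (a) holds.

For the last assertion, suppose that $G$ is not matchable, and let $I$ be a maximum independent set. By K\H{o}nig's theorem, fewer than $\min\{\alpha(G),\tau(G)\}\le v(G)/2$ vertices cover all non-edges between $I$ and $V(G)\setminus I$. The other vertices span a complete bipartite subgraph of $G$ with both classes nonempty.
\end{proof}

\subsection{Proof of Theorem~\ref{th:all}}

The statements about $S_{n,\tau}$ follow from the upper bound and Proposition~\ref{pr:split}, since $\tau\ge(n+13)/4$ implies $f(n,\tau)\ge n+2$.

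For the upper bound, suppose that a coloring on $N=n+d$ vertices, with $d\ge2$, has no monochromatic $BG$. We must show that one of (I), (II) and (III) holds, so assume $N\ge2\tau-1$. By Proposition~\ref{pr:structure}, for $i=1,2$ we have
\begin{gather}
q_i+k_i+\min\{k_\bi,d\}\le\tau-1,\label{eq:A}\\
q_i+2k_i\le\tau-1\quad\text{or}\quad q_\bi\ge d+1.\label{eq:B}
\end{gather}
If $k_1,k_2\le d$, then adding the two inequalities~\eqref{eq:A} gives $N\le2\tau-2$. So we may assume $k_1>d$, and then
\begin{equation}\label{eq:C}
q_2+k_2\le\tau-1-d.
\end{equation}

Suppose first that $k_2\le d$. Then $q_2+2k_2\le\tau-1$, so $q_1+2k_1\ge\tau$. By~\eqref{eq:B} we have $q_2\ge d+1$, and~\eqref{eq:C} gives $2d\le\tau-2$. Moreover,
\[
N\le2(q_1+k_1+k_2)+q_2\le2(\tau-1)+(\tau-1-d),
\]
so (II) holds.

Suppose now that $k_2>d$. Then $q_i+k_i\le\tau-1-d$ for both $i$, and in particular $2d\le\tau-2$. If $q_i+2k_i\le\tau-1$ for some $i$, then $N\le(\tau-1)+2(\tau-1-d)$, and (II) holds. Otherwise $q_1,q_2\ge d+1$ by~\eqref{eq:B}, and
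\[
N=2(q_1+k_1)+2(q_2+k_2)-q_1-q_2\le4(\tau-1-d)-2(d+1),
\]
which is (III). \qed

\section{More colors and proof of Theorem~\ref{th:multi}}\label{sc:multi}

The lower bound is Proposition~\ref{pr:lower}. For the upper bound we use Hall's theorem as in~\cite{GMOV,STWZ}. The sets $V_i$ below, and the idea of bounding their intersections by counting, come from Gerbner's argument for cliques~\cite{Gerbner}. Put
\[
r=ca-1,\qquad b=\binom ra,\qquad m=4^rbc+1,\qquad D=rm+2br.
\]
A hyperedge contains $b$ sets of size $a$. So, by Hall's theorem, if each member of a family of $a$-sets lies in at least $b$ hyperedges from a given collection, then its members can be enlarged to distinct hyperedges from that collection.

Suppose that a coloring of the $r$-subsets of an $N$-set $V$ has no $BG_i$ in color $i$ for any $i$. Call an $a$-set \emph{$i$-light} if it lies in fewer than $b$ hyperedges of color $i$, and let $V_i$ be the union of the $i$-light sets. If $|V\setminus V_i|\ge\tau(G_i)$, we can place $G_i$ with a vertex cover outside $V_i$. Then none of its edges is $i$-light, and we obtain a $BG_i$ in color $i$. Therefore
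\[
|V_i|\ge N-\tau(G_i)+1>D\qquad\text{for every }i.
\]
Since $(c-1)(N+1)\ge\sum_i\tau(G_i)$, we get $\sum_i|V_i|>N$. So two of these sets intersect, say $V_1$ and $V_2$. Fix a set $Z$ of size $2a-1$ which contains a $1$-light set and a $2$-light set.

\begin{claim}\label{cl:count}
Let $\mathcal A$ and $\mathcal A'$ be families of subsets of $V$ such that $|A\cup A'|\le r$ for all $A\in\mathcal A$ and $A'\in\mathcal A'$. Suppose that for each color $i$, one of the two families has an $i$-light subset in every member. Then one of the families covers fewer than $rm$ vertices.
\end{claim}

\begin{proof}
Otherwise we can choose $m$ members of each family. For each of the $m^2$ chosen pairs $(A,A')$, extend $A\cup A'$ to a hyperedge. A hyperedge arises from at most $4^r$ pairs, and at most $mb$ hyperedges of any one color arise. Thus $m^2\le4^rcmb$, contrary to the choice of $m$.
\end{proof}

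Suppose that $c\ge4$, and fix an $i$-light set $e_i$ for each $i\ge5$. Let $\mathcal A$ consist of the $3$-light sets, and let $\mathcal A'$ consist of the sets $Z\cup e\cup\bigcup_{i\ge5}e_i$ with $e$ a $4$-light set. These families satisfy the hypotheses of Claim~\ref{cl:count}. They cover $V_3$ and $V_4$ respectively, a contradiction.

It remains to treat $c=3$, where $r=3a-1$. Apply Claim~\ref{cl:count} to the family of $1$-light sets and the family of unions of a $2$-light set with a $3$-light set that meets it. This gives $|V_2\cap V_3|<rm$, and hence
\[
|V\setminus V_3|>D-rm=2br.
\]
Fewer than $2b$ hyperedges containing $Z$ have color $1$ or $2$. Let $X$ be the union of $Z$ and these hyperedges, so $|X|\le2br\le N-\tau(G_3)$. Place $G_3$ with a vertex cover outside $X$. Then every hyperedge containing $Z$ and an edge of $G_3$ has color $3$.

To each $3$-light edge $e$ of $G_3$ disjoint from $Z$, assign the hyperedge $Z\cup e$. These hyperedges are distinct and lie inside $Z\cup V_3$. We claim that every other edge $e$ of $G_3$ lies in at least $b$ unassigned hyperedges of color $3$. If $e\cap Z=\emptyset$, then $e$ is not $3$-light and lies in no assigned hyperedge, so this is clear. If $e$ meets $Z$, then $|Z\cup e|<r$. For each of the more than $br$ vertices $v\notin V_3\cup Z\cup e$, extend $Z\cup e\cup\{v\}$ to a hyperedge. We obtain at least $b$ distinct hyperedges, all unassigned and of color $3$.

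Hall's theorem now completes a $BG_3$ in color $3$. This contradiction proves Theorem~\ref{th:multi}. \qed

\begin{thebibliography}{9}
\bibitem{Gerbner} D.~Gerbner, On Berge-Ramsey problems, \emph{Electron. J. Combin.} 27(2) (2020), \#P2.39.
\bibitem{GMOV} D.~Gerbner, A.~Methuku, G.~Omidi and M.~Vizer, Ramsey problems for Berge hypergraphs, \emph{SIAM J. Discrete Math.} 34 (2020), 351--369.
\bibitem{GP} D.~Gerbner and C.~Palmer, Extremal results for Berge hypergraphs, \emph{SIAM J. Discrete Math.} 31 (2017), 2314--2327.
\bibitem{GLSS} A.~Gy\'arf\'as, J.~Lehel, G.~N.~S\'ark\"ozy and R.~H.~Schelp, Monochromatic Hamiltonian Berge-cycles in colored complete uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 98 (2008), 342--358.
\bibitem{MS} L.~Maherani and M.~Shahsiah, On Ramsey numbers of $3$-uniform Berge cycles, arXiv:2204.12840.
\bibitem{STWZ} N.~Salia, C.~Tompkins, Z.~Wang and O.~Zamora, Ramsey numbers of Berge-hypergraphs and related structures, \emph{Electron. J. Combin.} 26(4) (2019), \#P4.40.
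\end{thebibliography}

\end{document}
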